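\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\F{\mathbb{F}}
\newcommand\Prb{\mathbb{P}}

\title{Covering and Packing by Random Translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Place $n$ sets of prescribed measures at independent uniform positions in the torus $\T^d$. Which shapes are the most likely to cover the torus, and which are the most likely to be pairwise disjoint? For $n=2$ both questions are answered by Kneser's inequality. We answer the packing question completely: the probability is at most $(1-s)^{n-1}$, where $s\le1$ is the total measure, and parallel bands attain this. We show that bands are also best for covering when $n\le3$, and for every $n$ in two ranges of the measures; the other cases of the covering question remain open. The proofs rest on an extension of the Cauchy--Davenport theorem to $n$ sets.
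\end{abstract}

\section{Introduction}

Let $H_1,\dots,H_n$ be sets of positive measure in $\T^d$, where $\T=\R/\Z$, and let $h_1,\dots,h_n$ be independent uniform points of $\T^d$. The union of the translates $H_i+h_i$ has expected measure $1-\prod_i(1-|H_i|)$, whatever the shapes of the sets. However, the chance that the translates cover the torus depends heavily on the shapes. For equal arcs in $\T$ it was found exactly by Stevens~\cite{Stevens}. Huffer and Shepp~\cite{HS} studied how it varies with the lengths of unequal arcs, and Janson~\cite{Janson} obtained asymptotics for small convex sets in higher dimensions. But if only the measures are prescribed, how large can this chance be?

For two sets this is a question about sumsets, since a translate of $H_2$ covers the complement of $H_1$ exactly when the two complements are disjoint. The inequality $|A+B|\ge\min\{|A|+|B|,1\}$ of Macbeath~\cite{Macbeath} and Kneser~\cite{Kneser} thus says that one cannot do better than arcs, or equivalently than parallel \emph{bands} $I\times\T^{d-1}$, with $I$ an arc. Our first result extends this to more sets.

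\begin{thm}\label{cover}
Let $d\ge1$ and $n\ge2$, let $H_1,\dots,H_n$ be sets of positive measure in $\T^d$, and let $H'_1,\dots,H'_n$ be closed arcs in $\T$ with the same measures. Suppose that either
\begin{enumerate}
\item[(i)] any $n-1$ of the sets have total measure less than $1$, or
\item[(ii)] $|H_1|+|H_i|\ge1$ for all $2\le i\le n-2$.
\end{enumerate}
Then, for $h_i\in\T^d$ and $h'_i\in\T$ chosen independently and uniformly at random,
\[
 \Prb\Big(\Big|\bigcup_i(H_i+h_i)\Big|=1\Big)\le\Prb\Big(\bigcup_i(H'_i+h'_i)=\T\Big).
\]
In case \textup{(i)} the right-hand side is $\big(\sum_i|H_i|-1\big)_+^{n-1}$.
\end{thm}

Note that condition (ii) is vacuous for $n\le3$, so that for three sets there is no restriction at all. For translates of a single set, Stevens's formula turns Theorem~\ref{cover} into the following sharp bounds.

\begin{cor}\label{oneset}
Let $H\subseteq\T^d$ have measure $\alpha$, and let $n\ge2$. The probability that $n$ independent uniform translates of $H$ cover almost all of $\T^d$ is at most $(n\alpha-1)_+^{n-1}$ if $\alpha<1/(n-1)$, and is at most $1-n(1-\alpha)^{n-1}$ if $\alpha\ge1/2$.
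\end{cor}

We expect that Theorem~\ref{cover} holds without (i) or (ii), but we have not been able to prove this. On the other hand, the case that we do prove is enough to settle the corresponding problem for packing in full.

\begin{thm}\label{pack}
Let $d\ge1$ and $n\ge2$, and let $H_1,\dots,H_n$ be sets of positive measure in $\T^d$. Then, for $h_1,\dots,h_n\in\T^d$ chosen independently and uniformly at random,
\[
 \Prb\big(|(H_i+h_i)\cap(H_j+h_j)|=0\text{ for all }i<j\big)\le\Big(1-\sum_i|H_i|\Big)_+^{n-1}.
\]
Equality holds for parallel bands.
\end{thm}

The right-hand side is the classical value for hard rods on a circle, which goes back to Tonks~\cite{Tonks}. So no system of hard particles on a torus, of any shapes and in any dimension, has a larger partition function than hard rods of the same volumes.

For $n=2$, Theorem~\ref{pack} is again Kneser's inequality. For larger $n$, applying that inequality to one set at a time gives the bound $\prod_{k=2}^n(1-|H_1|-\dots-|H_k|)_+$. If $\eta=1-\sum_i|H_i|$ is small, this is of order $\eta$, whereas the truth is $\eta^{n-1}$. Both questions are natural ones to ask, although we have not seen them posed in print for general $n$, and we know of no earlier sharp bound for $n\ge3$.

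Both theorems will be deduced from a counting result in $\Z_p$. For $H_1,\dots,H_n\subseteq\Z_p$, write
\[
 C(H_1,\dots,H_n)=\Big|\Big\{(h_1,\dots,h_n)\in\Z_p^n:\bigcup_i(H_i+h_i)=\Z_p\Big\}\Big|.
\]

\begin{thm}\label{tool}
Let $p$ be a prime and let $n\ge2$. Let $H_1,\dots,H_n$ be non-empty subsets of $\Z_p$ of sizes $m_1,\dots,m_n$, and let $H'_1,\dots,H'_n$ be intervals of the same sizes. Suppose that either
\begin{enumerate}
\item[(i)] any $n-1$ of the $m_i$ have sum less than $p$, or
\item[(ii)] $m_1+m_i\ge p-1$ for all $2\le i\le n-2$.
\end{enumerate}
Then $C(H_1,\dots,H_n)\le C(H'_1,\dots,H'_n)$. In case \textup{(i)}, if $r=\sum_im_i-p\ge0$, then
\[
 C(H'_1,\dots,H'_n)=p(r+1)(r+2)\cdots(r+n-1).
\]
\end{thm}

In particular, $n$ non-empty sets of total size $p$ can be translated so as to tile $\Z_p$ in at most $p\,(n-1)!$ ways. Primality is essential here: if $N$ is a multiple of $n$, then $n$ copies of the subgroup of index $n$ tile $\Z_N$ in $n!\,(N/n)^n$ ways. The discrete packing inequality is as follows; for $n=2$ it is the Cauchy--Davenport theorem.

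\begin{cor}\label{packp}
Let $p$ be a prime, let $n\ge2$, and let $H_1,\dots,H_n$ be non-empty subsets of $\Z_p$ with $q=p-\sum_i|H_i|\ge0$. Then the number of $(h_1,\dots,h_n)\in\Z_p^n$ for which the sets $H_i+h_i$ are pairwise disjoint is at most $p(q+1)(q+2)\cdots(q+n-1)$, with equality for intervals.
\end{cor}

Most of the content lies in case (i) of Theorem~\ref{tool}. Once we fix one of the translates, a covering gives a common zero of $n-1$ polynomials in $n-1$ variables. These polynomials depend on the sets, but their leading forms depend only on the sizes of the sets. We show that the leading forms have no non-trivial common zero, and it turns out that the bound given by B\'ezout's theorem is exactly the number of coverings by intervals.

Encoding a covering of $\F_p$ as divisibility by $x^p-x$ is in the tradition of R\'edei~\cite{Redei}, and the idea that only leading terms should matter is familiar from the polynomial method of Alon, Nathanson and Ruzsa~\cite{ANR}. In characteristic zero, and with equal exponents, leading forms of the same kind occur in the theory of Cherednik algebras; see Chmutova and Etingof~\cite{CE}. For case (ii) we pass to complements and read Pollard's theorem~\cite{Pollard} as an inequality for convex functions of a convolution. This technique was used by Balister, Bollob\'as, Leader and Tiba~\cite{BBLT} to bound the expected size of a union of random translates.

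The paper is organized as follows. We prove Theorem~\ref{tool} and Corollary~\ref{packp} in Section~\ref{s:tool}. Section~\ref{s:cont} sets up the passage from $\Z_p$ to the torus, which we use in Sections~\ref{s:cover} and~\ref{s:pack} to obtain Theorems~\ref{cover} and~\ref{pack}. Some open problems are collected at the end.

We write $x_+=\max\{x,0\}$, and $|\cdot|$ denotes cardinality in a finite group and normalized Lebesgue measure in a torus. The empty set and the whole of $\Z_p$ count as intervals. The events in Theorems~\ref{cover} and~\ref{pack} are closed subsets of $(\T^d)^n$, as translation is continuous in $L^1$, so no questions of measurability arise.

\section{Proof of Theorem~\ref{tool}}\label{s:tool}

We use B\'ezout's theorem in the following form (see for example \cite[Section~8.4]{Fulton}).

\begin{thm}\label{bezout}
Let $K$ be an algebraically closed field. For $1\le j\le k$, let $P_j\in K[x_1,\dots,x_k]$ have degree at most $d_j$, where $d_j\ge1$, and let $Q_j$ be its homogeneous part of degree $d_j$. If the only common zero of $Q_1,\dots,Q_k$ in $K^k$ is the origin, then $P_1,\dots,P_k$ have at most $d_1\cdots d_k$ common zeros in $K^k$.
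\end{thm}

Here the hypothesis says that the corresponding projective hypersurfaces have no common point on the hyperplane at infinity, which forces their intersection to be finite.

\begin{proof}[Proof of Theorem~\ref{tool} in case \textup{(i)}]
If $r=\sum_im_i-p$ is negative then there are no coverings, so suppose that $r\ge0$. Condition (i) is equivalent to
\begin{equation}\label{e:big}
 m_i>r\qquad\text{for all }i.
\end{equation}
By translation invariance, $C(H_1,\dots,H_n)$ is $p$ times the number of coverings with $h_n=0$. We therefore set $h_n=0$, identify $\Z_p$ with $\F_p$, and regard $h=(h_1,\dots,h_{n-1})$ as a tuple of variables. Define $E_j,P_j\in\F_p[h]$ by the identities of formal power series
\[
 \prod_{i=1}^n\prod_{a\in H_i}\big(1-(a+h_i)z\big)=\sum_{j\ge0}E_j(h)z^j=(1-z^{p-1})\sum_{j\ge0}P_j(h)z^j.
\]

Suppose that $h\in\F_p^{n-1}$ gives a covering. Then the $p+r$ elements $a+h_i$ include every element of $\F_p$. As $\prod_{x\in\F_p}(1-xz)=1-z^{p-1}$, the series $\sum_jP_j(h)z^j$ is the product of the remaining $r$ factors, and so is a polynomial of degree at most $r$. Hence
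\begin{equation}\label{e:system}
 P_{r+1}(h)=P_{r+2}(h)=\dots=P_{r+n-1}(h)=0.
\end{equation}

Now $E_j$ has degree at most $j$, and $P_j=E_j+E_{j-(p-1)}+E_{j-2(p-1)}+\cdots$, where terms with negative index are zero. So $P_j$ also has degree at most $j$, and its homogeneous part $Q_j$ of degree $j$ is the same as that of $E_j$. This part is found by replacing each $a$ by $0$, so that
\[
 \sum_{j\ge0}Q_j(h)z^j=\prod_{i=1}^{n-1}(1-h_iz)^{m_i}.
\]

\begin{clm}\label{infinity}
The only common zero of $Q_{r+1},\dots,Q_{r+n-1}$ over the algebraic closure of $\F_p$ is $h=0$.
\end{clm}

\begin{proof}
Suppose that $h\ne0$ is a common zero, and write $R(z)=\prod_{i<n}(1-h_iz)^{m_i}=\sum_jR_jz^j$. The degree $w$ of $R$ is the sum of those $m_i$ for which $h_i\ne0$. By \eqref{e:big} and (i), we have
\[
 r<w<p.
\]
The polynomial $R$ satisfies $DR'=NR$, where
\[
 D(z)=\prod_{i<n}(1-h_iz)\qquad\text{and}\qquad N(z)=-\sum_{i<n}m_ih_i\prod_{k<n,\ k\ne i}(1-h_kz).
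\]
Here $D(0)=1$, $\deg D\le n-1$ and $\deg N\le n-2$. Comparing coefficients of $z^{j-1}$, we see that $jR_j$ is a linear combination of $R_{j-1},\dots,R_{j-n+1}$.

By assumption, $R_{r+1}=\dots=R_{r+n-1}=0$. As $j$ is invertible for $1\le j<p$, it follows by induction that $R_j=0$ whenever $r<j<p$. In particular $R_w=0$, which is a contradiction.
\end{proof}

By Claim~\ref{infinity} and Theorem~\ref{bezout}, the system \eqref{e:system} has at most $(r+1)\cdots(r+n-1)$ solutions. Thus
\[
 C(H_1,\dots,H_n)\le p(r+1)\cdots(r+n-1).
\]

It remains to check that intervals attain this bound. Choose a starting point for $H'_1$, a cyclic order of $1,\dots,n$, and integers $s_1,\dots,s_n\ge0$ with sum $r$. The numbers $m_i-s_i$ are positive, by \eqref{e:big}, and have sum $p$. So we may lay the intervals round $\Z_p$ in the chosen order, starting the successor of $H'_i$ exactly $m_i-s_i$ places after the start of $H'_i$. This is a covering, and different choices give different coverings. The number of choices is
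\[
 p\,(n-1)!\binom{r+n-1}{n-1}=p(r+1)\cdots(r+n-1),
\]
as required.
\end{proof}

For case (ii) we need Pollard's theorem~\cite{Pollard}. Applied to $X$ and $-Y$, it states that if $X,Y\subseteq\Z_p$ and $t$ is an integer with $1\le t\le\min\{|X|,|Y|\}$, then
\begin{equation}\label{e:pollard}
 \sum_{h\in\Z_p}\min\{t,|X\cap(Y+h)|\}\ge t\min\{p,|X|+|Y|-t\}.
\end{equation}
Equality holds when $X$ and $Y$ are intervals.

\begin{lem}\label{convex}
Let $X,Y\subseteq\Z_p$, and let $X',Y'$ be intervals of the same sizes. Then for every convex function $\varphi\colon\{0,1,\dots,p\}\to\R$ we have
\[
 \sum_{h\in\Z_p}\varphi(|X\cap(Y+h)|)\le\sum_{h\in\Z_p}\varphi(|X'\cap(Y'+h)|).
\]
\end{lem}

\begin{proof}
As $\sum_h|X\cap(Y+h)|=|X||Y|$, the two sides are equal when $\varphi$ is affine. For $\varphi(x)=(x-t)_+=x-\min\{t,x\}$, with $t$ a positive integer, the inequality follows from \eqref{e:pollard} if $t\le\min\{|X|,|Y|\}$, and both sides vanish otherwise. Every convex $\varphi$ is an affine function plus a non-negative combination of such functions.
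\end{proof}

\begin{proof}[Proof of Theorem~\ref{tool} in case \textup{(ii)}]
We use induction on $n$. Let $A_i$ and $A'_i$ be the complements of $H_i$ and $H'_i$. If $n=2$ then $C(H_1,H_2)$ is $p$ times the number of $h$ with $A_1\cap(A_2+h)=\emptyset$, and we apply Lemma~\ref{convex} with $\varphi(x)=(1-x)_+$.

Now let $n\ge3$. We may assume that
\begin{equation}\label{e:two}
 m_1+m_2\ge p-1.
\end{equation}
Indeed, for $n\ge4$ this is part of (ii). For $n=3$, either (i) holds and we are done, or else \eqref{e:two} holds after we reorder the sets.

For $0\le x\le p$, let $\varphi(x)=C(J,H'_3,\dots,H'_n)$, where $J$ is an interval of size $p-x$.

\begin{clm}\label{phi}
The function $\varphi$ is convex.
\end{clm}

\begin{proof}
Write $U=\bigcup_{i\ge3}(H'_i+h_i)$. By translation invariance, $\varphi(x)/p$ is the number of $(h_3,\dots,h_n)$ such that $\{1,\dots,x\}\subseteq U$. Translating once more, we see that for $0\le x<p$ the quantity $(\varphi(x)-\varphi(x+1))/p$ is the number of $(h_3,\dots,h_n)$ such that $\{-x,\dots,-1\}\subseteq U$ and $0\notin U$. This number cannot increase as $x$ increases.
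\end{proof}

For each $h$, the $n-1$ sets $H_1\cup(H_2+h),H_3,\dots,H_n$ satisfy (ii), since the first of them has size at least $m_1$. Substituting $h_2=h_1+h$, and using the induction hypothesis followed by Lemma~\ref{convex} and Claim~\ref{phi}, we obtain
\begin{align*}
 C(H_1,\dots,H_n)&=\sum_hC\big(H_1\cup(H_2+h),H_3,\dots,H_n\big)\\
 &\le\sum_h\varphi(|A_1\cap(A_2+h)|)\le\sum_h\varphi(|A'_1\cap(A'_2+h)|).
\end{align*}
If the intersection of two intervals is not an interval, then their union is $\Z_p$ and they share at least two points, so their sizes sum to at least $p+2$. But $|A'_1|+|A'_2|\le p+1$ by \eqref{e:two}. Hence $A'_1\cap(A'_2+h)$ is always an interval, and so is its complement $H'_1\cup(H'_2+h)$. The last sum above is therefore equal to
\[
 \sum_hC\big(H'_1\cup(H'_2+h),H'_3,\dots,H'_n\big)=C(H'_1,\dots,H'_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{packp}]
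Adjoin $q$ copies of $\{0\}$ to the sets $H_1,\dots,H_n$. The resulting $n+q$ non-empty sets have total size $p$, so they satisfy (i) with $r=0$. By Theorem~\ref{tool}, they cover $\Z_p$ in at most $p\,(n+q-1)!$ ways, with equality for intervals. In each such covering the translates are pairwise disjoint. Conversely, each choice of pairwise disjoint translates of $H_1,\dots,H_n$ extends to a covering in exactly $q!$ ways. Dividing by $q!$ gives the result.
\end{proof}

\section{From $\Z_p$ to the torus}\label{s:cont}

For a prime $p$, put $L=\lfloor p^{1/d}\rfloor$, and let $\Gamma_p$ be the subgroup of $\T^d$ generated by the point $(1,L,\dots,L^{d-1})/p$. This is a cyclic group of order $p$.

\begin{lem}\label{equi}
Let $p\to\infty$ through the primes. If $V\subseteq\T^d$ is a finite union of boxes, then $|V\cap\Gamma_p|/p\to|V|$. If $\Omega\subseteq(\T^d)^n$ is open, then $\liminf|\Omega\cap\Gamma_p^n|/p^n\ge|\Omega|$.
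\end{lem}

\begin{proof}
Fix a non-zero $k\in\Z^d$. When $p$ is large, the integer $k_1+k_2L+\dots+k_dL^{d-1}$ is non-zero and has absolute value less than $p$. So the character $x\mapsto e^{2\pi ik\cdot x}$ is non-trivial on $\Gamma_p$, and its average over $\Gamma_p$ is zero. By Weyl's criterion, the uniform measure on $\Gamma_p$ converges weakly to Lebesgue measure on $\T^d$, and likewise the uniform measure on $\Gamma_p^n$ converges weakly to Lebesgue measure on $(\T^d)^n$. Both assertions follow, since the boundary of $V$ is null.
\end{proof}

For $\beta=(\beta_1,\dots,\beta_n)$, let $c(\beta)$ be the probability that independent uniform translates of closed arcs of lengths $\beta_1,\dots,\beta_n$ cover $\T$.

\begin{lem}\label{arcs}
Let $0<\beta_i<1$ for all $i$.
\begin{enumerate}
\item[(a)] If $\beta'_i\downarrow\beta_i$ for all $i$, then $c(\beta')\to c(\beta)$.
\item[(b)] If $J_i\subseteq\Z_p$ is an interval of size $\lceil\beta_ip\rceil$, then $\limsup_{p\to\infty}C(J_1,\dots,J_n)/p^n\le c(\beta)$.
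\item[(c)] If any $n-1$ of the $\beta_i$ have sum less than $1$, then $c(\beta)=(\sum_i\beta_i-1)_+^{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), couple the arcs so that they have the same left endpoints $y_i$. The arcs $[y_i,y_i+\beta_i]$ have closed union, so if they fail to cover then so do all slightly longer arcs. Thus the covering events decrease to the covering event for $\beta$.

For (b), let $J_i=\{0,\dots,m_i-1\}$, take $y_i$ uniform in $[0,1)$, and put $h_i=\lfloor py_i\rfloor$. If the sets $J_i+h_i$ cover $\Z_p$, then the arcs $[y_i-1/p,\,y_i+m_i/p]$ cover $\T$. These have lengths at most $\beta_i+2/p$, so (b) follows from (a).

For (c), we may assume that $\rho=\sum_i\beta_i-1$ is positive; note that $\beta_i>\rho$ for all $i$. Each of the $(n-1)!$ cyclic orders of the left endpoints is equally likely. Given the order, let $g_i$ be the distance from the left endpoint of the $i$th arc to the next left endpoint. Then $(g_i)$ is uniform on the simplex $\{g_i\ge0,\ \sum_ig_i=1\}$.

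If $g_i\le\beta_i$ for all $i$ then the arcs cover. Conversely, if they cover and $g_i>\beta_i$ for some $i$, then the points just beyond the $i$th arc lie in an arc that contains the whole of the $i$th arc. So $n-1$ of the arcs cover, which is impossible. Thus the arcs cover exactly when the numbers $\beta_i-g_i$, which sum to $\rho$, are all non-negative. This region is a copy of the simplex scaled by $\rho$, and it lies inside the simplex because $\beta_i>\rho$. Its probability is $\rho^{n-1}$.
\end{proof}

\section{Derivation of Theorem~\ref{cover}}\label{s:cover}

\begin{proof}[Proof of Theorem~\ref{cover}]
We may assume that $|H_i|<1$ for all $i$, as otherwise the right-hand side is $1$. Choose $\beta_i\in(|H_i|,1)$, and in case (i) choose them so that any $n-1$ of them have sum less than $1$. By Lemma~\ref{arcs}(a) and~(c), it is enough to bound the probability in question by $c(\beta)$.

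We first replace covering almost every point by covering every point. Let $H^*_i$ be the set of points at which $H_i$ has positive upper density. By the Lebesgue density theorem, $|H^*_i|=|H_i|$. If $\bigcup_i(H_i+h_i)$ has full measure, then at every point some $H_i+h_i$ has upper density at least $1/n$. So in that case the sets $H^*_i+h_i$ cover every point of $\T^d$.

Choose open sets $U_i\supseteq H^*_i$ with $|U_i|<\beta_i$. Write $U_i$ as an increasing union of sets $U_{i,k}$, $k\ge1$, each of which is a finite union of open boxes. Let $\Omega_k$ be the set of $(h_1,\dots,h_n)$ for which the sets $U_{i,k}+h_i$ cover $\T^d$. By compactness, each $\Omega_k$ is open, and our event is contained in the increasing union $\bigcup_k\Omega_k$. It therefore suffices to show that $|\Omega_k|\le c(\beta)$ for each $k$.

Fix $k$, and let $p$ be a large prime. By Lemma~\ref{equi}, we may choose sets $S_i$ with
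\[
 U_{i,k}\cap\Gamma_p\subseteq S_i\subseteq\Gamma_p\qquad\text{and}\qquad|S_i|=\lceil\beta_ip\rceil.
\]
If $(h_1,\dots,h_n)\in\Omega_k\cap\Gamma_p^n$, then the sets $S_i+h_i$ cover $\Gamma_p$. Identify $\Gamma_p$ with $\Z_p$. For large $p$, the sizes of the $S_i$ satisfy condition (i) or (ii) of Theorem~\ref{tool}, according to which condition the $H_i$ satisfy. Hence
\[
 |\Omega_k\cap\Gamma_p^n|\le C(S_1,\dots,S_n)\le C(J_1,\dots,J_n),
\]
where the $J_i$ are intervals of sizes $\lceil\beta_ip\rceil$. Dividing by $p^n$ and applying Lemma~\ref{equi} and Lemma~\ref{arcs}(b), we conclude that $|\Omega_k|\le c(\beta)$.
\end{proof}

Corollary~\ref{oneset} is trivial if $\alpha=0$. Otherwise it follows on taking every $H_i$ to be $H$. If $\alpha<1/(n-1)$ then (i) holds. If $\alpha\ge1/2$ then (ii) holds, and almost surely at most one of the $n$ spacings between the left endpoints of the arcs exceeds $\alpha$. Each spacing does so with probability $(1-\alpha)^{n-1}$, so the arcs cover with probability $1-n(1-\alpha)^{n-1}$.

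\section{Derivation of Theorem~\ref{pack}}\label{s:pack}

\begin{proof}[Proof of Theorem~\ref{pack}]
For each $i$, let $K_i$ be a compact set of positive measure consisting of points at which $H_i$ has density $1$. If $K_i+h_i$ and $K_j+h_j$ have a common point, then both $H_i+h_i$ and $H_j+h_j$ have density $1$ there, and so they meet in positive measure. Thus on the event in question the sets $K_i+h_i$ are pairwise disjoint.

Let $K_{i,k}$ be the union of the closed dyadic cubes of side $2^{-k}$ that meet $K_i$. Let $\Omega_k$ be the set of $(h_1,\dots,h_n)$ for which the sets $K_{i,k}+h_i$ are pairwise disjoint. Disjoint compact sets are a positive distance apart, so each $\Omega_k$ is open, and our event is contained in the increasing union $\bigcup_k\Omega_k$.

Fix $k$, let $p$ be a large prime, and put $S_i=K_{i,k}\cap\Gamma_p$ and $q=p-\sum_i|S_i|$. By Lemma~\ref{equi}, the sets $S_i$ are non-empty and $q/p\to1-\sum_i|K_{i,k}|$. Every point of $\Omega_k\cap\Gamma_p^n$ gives pairwise disjoint translates of the $S_i$ in $\Gamma_p$. So there are no such points if $q<0$, and by Corollary~\ref{packp} there are at most $p(q+1)\cdots(q+n-1)$ of them if $q\ge0$. By Lemma~\ref{equi} again,
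\[
 |\Omega_k|\le\Big(1-\sum_i|K_{i,k}|\Big)_+^{n-1}\le\Big(1-\sum_i|K_i|\Big)_+^{n-1}.
\]
This bound does not depend on $k$. By the Lebesgue density theorem and inner regularity, we may take each $|K_i|$ as close as we like to $|H_i|$, and the inequality follows.

For parallel bands it is enough to consider arcs in $\T$. In the notation of the proof of Lemma~\ref{arcs}(c), the arcs are disjoint up to null sets exactly when $g_i\ge|H_i|$ for all $i$. If $\sum_i|H_i|\le1$, this region is a copy of the simplex scaled by $1-\sum_i|H_i|$, and otherwise it is empty. So equality holds.
\end{proof}

\section{Open problems}

The main question left open is whether conditions (i) and (ii) can be removed from Theorem~\ref{cover}. For translates of a single set, the first unresolved case is that of four translates of a set of measure $\alpha$, where $1/3\le\alpha<1/2$. The obstacle is visible in the proof. If some $n-1$ of the sets can cover by themselves, then the remaining translate is free to move, and the system \eqref{e:system} has whole lines of solutions over the algebraic closure.

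More ambitiously, let $V$ be the measure of the set left uncovered by the random translates. Its mean depends only on the measures of the sets. Is the expectation of $\varphi(V)$ largest for arcs, for every convex function $\varphi$? Theorem~\ref{pack} says that arcs are the most likely to make $V$ as small as $1-\sum_i|H_i|$, and Theorem~\ref{cover} concerns the probability that $V=0$. Both would follow from such a statement.

Finally, it would be interesting to know the cases of equality. For two sets these are described, apart from degenerate cases, by Vosper's theorem in $\Z_p$ and by Kneser~\cite{Kneser} in the torus. If $n\ge3$ and $\sum_i|H_i|<1$, does equality in Theorem~\ref{pack} force the sets to be, up to null sets, preimages of arcs under a single character of $\T^d$?

\begin{thebibliography}{99}

\bibitem{ANR}
Alon, N., M.B. Nathanson and I.Z. Ruzsa,
The polynomial method and restricted sums of congruence classes,
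\emph{J. Number Theory} \textbf{56} (1996) 404--417.

\bibitem{BBLT}
Balister, P., B. Bollob\'as, I. Leader and M. Tiba,
Random translates in Minkowski sums,
arXiv preprint (2023).

\bibitem{CE}
Chmutova, T. and P. Etingof,
On some representations of the rational Cherednik algebra,
\emph{Represent. Theory} \textbf{7} (2003) 641--650.

\bibitem{Fulton}
Fulton, W.,
\emph{Intersection Theory}, 2nd edition, Springer, 1998.

\bibitem{HS}
Huffer, F.W. and L.A. Shepp,
On the probability of covering the circle by random arcs,
\emph{J. Appl. Probab.} \textbf{24} (1987) 422--429.

\bibitem{Janson}
Janson, S.,
Random coverings in several dimensions,
\emph{Acta Math.} \textbf{156} (1986) 83--118.

\bibitem{Kneser}
Kneser, M.,
Summenmengen in lokalkompakten abelschen Gruppen,
\emph{Math. Z.} \textbf{66} (1956) 88--110.

\bibitem{Macbeath}
Macbeath, A.M.,
On measure of sum sets. II. The sum-theorem for the torus,
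\emph{Proc. Cambridge Philos. Soc.} \textbf{49} (1953) 40--43.

\bibitem{Pollard}
Pollard, J.M.,
A generalisation of the theorem of Cauchy and Davenport,
\emph{J. London Math. Soc.} (2) \textbf{8} (1974) 460--462.

\bibitem{Redei}
R\'edei, L.,
\emph{Lacunary Polynomials over Finite Fields}, North-Holland, 1973.

\bibitem{Stevens}
Stevens, W.L.,
Solution to a geometrical problem in probability,
\emph{Ann. Eugenics} \textbf{9} (1939) 315--320.

\bibitem{Tonks}
Tonks, L.,
The complete equation of state of one, two and three-dimensional gases of hard elastic spheres,
\emph{Phys. Rev.} \textbf{50} (1936) 955--963.

\end{thebibliography}

\end{document}
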